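\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSO}{\mathrm{PSO}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Quantum unique ergodicity in total variation]{Quantum unique ergodicity in total variation for powerful levels}
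\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a holomorphic newform of level $q$ and even weight $k$. Nelson, Pitale and Saha proved that the mass of $f$, pushed forward to the modular surface, converges weakly to hyperbolic measure. We show that for squarefull $q\to\infty$ it converges in total variation, provided only that $\log k\le(\log q)^\gamma$ for some fixed $\gamma<2$. We save a power of $q$ when $k$ is bounded by any fixed power of $q$. For levels with boundedly many prime factors, we also extend the equidistribution theorem in the full range $qk\to\infty$ to a class of test functions that need not be Riemann integrable. The proofs are unconditional and use no bound for central $L$-values.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main result}
Let $f$ be a holomorphic newform of even weight $k$ on $\Gamma_0(q)$, and let $\mu$ be the hyperbolic probability measure on $Y=\SL_2(\Z)\backslash\mathbb H$. For a bounded measurable function $\phi$ on $Y$, put
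\[
\nu_f(\phi)=\frac{\int_{\Gamma_0(q)\backslash\mathbb H}\phi\,|f|^2y^{k-2}\,dx\,dy}{\int_{\Gamma_0(q)\backslash\mathbb H}|f|^2y^{k-2}\,dx\,dy},
\qquad D_f(\phi)=\nu_f(\phi)-\mu(\phi).
\]
Following Holowinsky--Soundararajan \cite{HS} for $q=1$ and Nelson \cite{Ne} for squarefree $q$, Nelson, Pitale and Saha \cite{NPS} proved that $D_f(\phi)\to0$ as $qk\to\infty$ for each fixed bounded continuous $\phi$. For a fixed Maass eigencuspform or incomplete Eisenstein series they obtained
\begin{equation}\label{eq:NPS}
D_f(\phi)\ll_\phi (q/q_0)^{-\delta_1}\log(qk)^{-\delta_2},
\end{equation}
where $q_0$ is the product of the primes dividing $q$ and $\delta_1,\delta_2>0$.

In this paper we drop every regularity assumption on $\phi$ and allow $\phi$ to depend on $f$. That is, we bound the total variation norm
\[
\|D_f\|=\sup\{|D_f(\phi)|:\phi\text{ measurable},\ |\phi|\le1\}.
\]
It equals $\int_Y|\rho_f-1|\,d\mu$, where $\rho_f$ is the density of $\nu_f$. Recall that $q$ is \emph{squarefull} if $q_0^2\mid q$.

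\begin{theorem}\label{thm:main}
Fix $\gamma<2$. Let $f$ run through holomorphic newforms of even weight $k$ and squarefull level $q$, with $q\to\infty$ and $\log k\le(\log q)^\gamma$. Then $\|D_f\|\to0$.
\end{theorem}

Thus $\nu_f(S)-\mu(S)\to0$ uniformly over all measurable sets $S\subset Y$. We deduce Theorem \ref{thm:main} from an estimate valid for all levels and weights.

\begin{theorem}\label{thm:refined}
There are absolute constants $A,\delta_0>0$ with the following property. For every holomorphic newform $f$ of even weight $k$ on $\Gamma_0(q)$, every bounded measurable $\phi$ on $Y$ and every $0<\delta\le\delta_0$,
\[
D_f(\phi)\ll\|\phi\|_\infty\,(q/q_0)^{-\delta}\,k^{A\delta^2}\log(qk).
\]
The implied constant is absolute.
\end{theorem}

The exponent of $k$ is quadratic in $\delta$, while the exponent of $q/q_0$ is linear. For instance, let $q$ be squarefull and $k\le q^B$ with $B\ge1$. Taking $\delta$ to be a small multiple of $1/B$ gives
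\[
\|D_f\|\ll_B q^{-c/B}
\]
with $c>0$ absolute. So in this range a power saving as in \eqref{eq:NPS} holds simultaneously for all $|\phi|\le1$.

The rest of this section discusses earlier work, a second application and the method. In Section \ref{sec:local} we express $\nu_f$ through Hecke operators at the primes whose squares divide $q$. In Section \ref{sec:global} we bound the mass of a small set and prove the theorems.

\subsection{Equidistribution vs.\ concentration}
The density $\rho_f$ can vary on the scale $k^{-1/2}$, and $\|D_f\|$ detects all of this variation. Earlier refinements of \eqref{eq:NPS} reach that scale only for small $k$. Hu \cite{Hu} replaced $Y$ by a modular curve of fixed level. Wattanawanichkul \cite{Wa} gave explicit exponents and a polynomial dependence on the derivatives of $\phi$. Guo and Peng \cite{GP} showed that $\rho_f\to1$ locally uniformly when $k$ is fixed and $q\to\infty$, which implies $\|D_f\|\to0$ for fixed $k$.

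The natural approach for growing $k$ is through $L^2$. It requires a fourth moment of $f$, and at level one the bound $k^{1/3+o(1)}$ of Blomer, Khan and Young \cite{BKY} loses a power of $k$. Any such loss confines $k$ to one particular power of $q$. To reach every power along this route one would appeal to the Lindel\"of hypothesis for triple product $L$-functions. Theorem \ref{thm:main} covers all powers, and more, without any hypothesis. In place of a fourth moment we use the weaker fact that the mass cannot concentrate on a set of small measure, whatever its shape (Proposition \ref{prop:nonconc}).

\subsection{Rough test functions}
Weak convergence gives $D_f(\phi)\to0$ for bounded $\phi$ that are continuous almost everywhere. Our method goes beyond that class, even for $q=1$. Let $\phi_r(z)$ be the mean of $\phi$ over the hyperbolic disc of radius $r$ about $z$, and let $\omega(q)$ be the number of primes dividing $q$.

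\begin{theorem}\label{thm:rough}
Let $\phi$ be a bounded measurable function on $Y$ such that, for some $\alpha>1/2$,
\[
\int_Y|\phi-\phi_r|\,d\mu\ll\exp\bigl(-(\log1/r)^\alpha\bigr)\qquad(0<r<1).
\]
Then $D_f(\phi)\to0$ whenever $qk\to\infty$ with $\omega(q)$ bounded.
\end{theorem}

The hypothesis is much weaker than positive Sobolev regularity. It holds for the indicator function of any set of finite perimeter, and such a set can be compact and nowhere dense with positive area.

\subsection{A sketch of the proof}
The local formulas of \cite{NPS} show that the power saving in \eqref{eq:NPS} comes from a Hecke eigenvalue of $\phi$. We prove a version of this for arbitrary $\phi$. It writes $D_f(\phi)$ in terms of integrals $\int\psi G^2$. Here $\psi$ is a Hecke average of $\phi-\mu(\phi)$, and $G=|F|$ for a vector-valued Hecke eigenfunction $F$. The function $\psi$ is bounded and small in $L^2$, so it remains to show that $G^2$ does not concentrate.

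Taking absolute values in the Hecke relation gives $|\lambda_f(n)|G\le T_nG$. This is also the starting point of Bourgain--Lindenstrauss \cite{BL}, and we use both $n=\ell$ and $n=\ell^2$, for primes $\ell$, as in Iwaniec--Sarnak \cite{IS}. Since our sets have no geometric structure, we bound the average of $T_n$ spectrally. By a zero density theorem, the average of $T_\ell$ is small outside a very thin part of the spectrum. Each eigenfunction in that part is nearly orthogonal to every function of small support. This settles the matter unless $\lambda_f(\ell)$ is close to $0$ for most $\ell$ in the range we use.

In the remaining case we must use $T_{\ell^2}$. Its average is close to $1$ on the continuous spectrum, so the inequality above is borderline. Near equality forces a rigid pattern: among the $\ell+1$ neighbours of a point, the large values of $F$ occur in a single opposite pair. From this pattern we construct, for many primes $p$, a cusp form of level $p^2$ whose adjoint $L$-function has a zero close to the line $\Re s=1$. The zero density theorem does not allow so many.

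\subsection{Further remarks}
In contrast with weak convergence, convergence in total variation requires the level to grow.

\begin{proposition}\label{prop:lower}
For each $q$, the infimum of $\|D_f\|$ over the newforms of level $q$ is positive.
\end{proposition}

We expect that $\|D_f\|\to0$ whenever $q\to\infty$, with no condition on $k$. Our results fall short of this in two ways. Theorem \ref{thm:refined} gives nothing for squarefree $q$. It also gives nothing when $\log k$ is much larger than $\log^2(q/q_0)$.

\section{Local calculations}\label{sec:local}

\subsection{Notation and preliminaries}
Give $\cX=\PGL_2(\Q)\backslash\PGL_2(\mathbb A)$ its invariant probability measure, and put $K_p=\PGL_2(\Z_p)$. Functions on $Y$ are the same as functions on $\cX$ that are right invariant under $\PSO(2)\prod_pK_p$. For a function $V$ with values in a Hilbert space, $|V|$ denotes the pointwise norm and $\|V\|$ the $L^2$-norm. Write
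$a(y)=\left[\begin{smallmatrix}y&\\&1\end{smallmatrix}\right]$ and
$n(b)=\left[\begin{smallmatrix}1&b\\&1\end{smallmatrix}\right]$.

On right $K_p$-invariant functions, define
\begin{equation}\label{eq:hecke}
T_{p^m}V(x)=p^{-m/2}\sum_{i+j=m}\ \sum_{b\bmod p^i}V\left(x\begin{bmatrix}p^i&b\\&p^j\end{bmatrix}\right),
\end{equation}
with the matrices placed at $p$, and extend multiplicatively to $T_n$. These operators are self-adjoint and preserve positivity, and $T_p^2=T_{p^2}+1$. Let $\sigma_1(n)$ be the sum of the divisors of $n$, so that $\bar T_n=n^{1/2}\sigma_1(n)^{-1}T_n$ is an averaging operator. The Kim--Sarnak bound \cite{Kim} says that the Satake parameters of a cusp form at $\ell$ are at most $\ell^{7/64}$ in modulus. Hence
\begin{equation}\label{eq:gap}
\|\bar T_n\phi\|\ll n^{-1/3}\|\phi\|\qquad(\phi\in L^2(Y),\ \mu(\phi)=0).
\end{equation}

Let $\pi=\otimes\pi_v$ be the representation generated by $f$, with normalized Hecke eigenvalues $\lambda(n)$. Put $\pi_q=\otimes_{p\mid q}\pi_p$. For a smooth unit vector $v\in\pi_q$, let $\Phi_v\in\pi$ be the unit vector with component $v$ at $q$, weight $k$ at infinity, and spherical components elsewhere. Define a probability measure on $Y$ by
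\[
\nu_v(\phi)=\int_{\cX}|\Phi_v|^2\phi .
\]
The newvector gives $\nu_f$.

\subsection{Statement of results}
For $p^n\,\|\,q$, let
\[
m_p=\begin{cases}\lceil n/2\rceil-1&\text{if }n\ge3,\\ 1&\text{if }n=2\text{ and }p\ge5,\\0&\text{otherwise,}\end{cases}
\qquad\qquad R=\prod_{p\mid q}p^{m_p}.
\]
We have $m_p\ge(n-1)/3$ unless $p^n\in\{4,9\}$. Therefore $R\gg(q/q_0)^{1/3}$.

\begin{proposition}\label{prop:local}
There are finitely many real numbers $c_{d,i}$ and smooth unit vectors $v_{d,i}\in\pi_q$, with $d$ running over the squarefree divisors of $R$, such that
\[
\nu_f(\phi)=\sum_{d}\sum_ic_{d,i}\,\nu_{v_{d,i}}(\bar T_{R/d}\phi)
\]
for all bounded measurable $\phi$. For an absolute constant $C$, they satisfy
\[
\sum_i|c_{d,i}|\le\frac{C^{\omega(d)}}d\prod_{p\mid R}\Bigl(1+\frac Cp\Bigr).
\]
\end{proposition}

\subsection{The proofs}
Fix $p\mid R$, with $p^n\,\|\,q$ and $m=m_p$. Realize $\pi_p$ in its Kirillov model for an unramified additive character. For a character $\chi$ of $(\Z/p^m)^\times$, let $v_\chi$ be the function $\chi\cdot1_{\Z_p^\times}$. The newvector is $v_1$. Extend $\chi$ to $\Q_p^\times$ by $\chi(p)=1$. Call $\chi$ \emph{good} if $\pi_p\otimes\bar\chi$ has conductor $p^n$ and trivial $L$-factor, and \emph{bad} otherwise.

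If $n\ge3$, then $2m<n$ and every $\chi$ is good; see \cite[\S2.5]{NPS}. If $n=2$, then $\pi_p$ is supercuspidal of depth zero, or is $\beta\boxplus\beta^{-1}$ or $\beta\,\mathrm{St}$ with $\beta$ of conductor $p$. In the first case every $\chi$ is good. In the other cases only the restrictions of $\beta^{\pm1}$ are bad. So the proportion $e_p$ of bad characters satisfies $e_p\le\min(1/2,2/(p-1))$, and it vanishes unless $m=1$.

\begin{lemma}\label{lem:type}
The vectors $v_\chi$ with $\chi$ good lie in a single irreducible $K_p$-subspace of $\pi_p$.
\end{lemma}

\begin{proof}
Let $K(j)\subset\GL_2(\Z_p)$ be the principal congruence subgroup of level $p^j$. Let $K_1(j)$ consist of the matrices with bottom row $(0,1)$ modulo $p^j$. By Casselman \cite[Theorem 1]{Ca}, the orthogonal complement of $\pi_p^{K(n-1)}$ in $\pi_p^{K(n)}$ is irreducible.

Since $m\le n-1$, twisting by $\bar\chi$ does not alter the action of $K(n-1)$. For good $\chi$, the vector $v_\chi$ is the newvector for the twisted action, so it is fixed by $K(n)$. Its projection to $\pi_p^{K(n-1)}$ is fixed, in the twisted action, by $K_1(n)K(n-1)=K_1(n-1)$. That projection is therefore zero.
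\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Write $[v]$ for the orthogonal projection onto a unit vector $v$. Then
\begin{equation}\label{eq:frames}
\frac1{p^m}\sum_{b\bmod p^m}[n(b/p^m)v_1]=\frac1{\varphi(p^m)}\sum_\chi[v_\chi].
\end{equation}
Indeed, on both sides the kernel is the indicator function of the pairs of units that are congruent modulo $p^m$.

Fix a unit vector at the other primes dividing $q$, and omit it from the notation. The quantity $\nu_v(\phi)$ is linear in $[v]$ and invariant under $K_p$. By Lemma \ref{lem:type} and Schur's lemma, $\nu_{v_\chi}=\nu_{v_1}$ for good $\chi$. Hence \eqref{eq:frames} gives
\[
\int_{\cX}|\Phi_{v_1}(x)|^2\frac1{p^m}\sum_{b\bmod p^m}\phi(xn(b/p^m))\,dx
=(1-e_p)\nu_{v_1}(\phi)+\frac1{p-1}\sum_{\chi\text{ bad}}\nu_{v_\chi}(\phi).
\]
Separating the terms with $j=0$ in \eqref{eq:hecke}, we find
\[
\sum_{b\bmod p^m}\phi(xn(b/p^m))=\sigma_1(p^m)\,\bar T_{p^m}\phi(xa(p^{-m}))-\sigma_1(p^{m-1})\,\bar T_{p^{m-1}}\phi(xa(p^{-m-1})).
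\]
It follows that
\begin{align*}
(1-e_p)\nu_{v_1}(\phi)={}&\frac{\sigma_1(p^m)}{p^m}\nu_{a(p^m)v_1}(\bar T_{p^m}\phi)-\frac{\sigma_1(p^{m-1})}{p^m}\nu_{a(p^{m+1})v_1}(\bar T_{p^{m-1}}\phi)\\
&-\frac1{p-1}\sum_{\chi\text{ bad}}\nu_{v_\chi}(\bar T_{p^{m-1}}\phi).
\end{align*}
In the last sum we used that bad characters occur only for $m=1$. After division by $1-e_p$, the first coefficient is $1+O(1/p)$. The others, at most three in number, are $O(1/p)$. Now apply this identity at each $p\mid R$ in turn.
\end{proof}

\section{Proof of Theorem \ref{thm:refined}}\label{sec:global}

\subsection{Background and notations}
Let $\kappa$ be a probability measure of one of the following two kinds:
\begin{enumerate}
\item[(a)] Haar measure on $\prod_{p\mid q}K_p$;
\item[(b)] the product of that measure with $\beta(g)^2dg$ on $\mathrm{PSL}_2(\R)$, where $\beta\ge0$ is smooth, compactly supported and bi-invariant under $\PSO(2)$.
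\end{enumerate}
For a smooth unit vector $v\in\pi_q$, define $F:\cX\to L^2(\kappa)$ by $F(x)(g)=\Phi_v(xg)$. We call $G=|F|$ an \emph{amplitude}. It is a locally Lipschitz function on $Y$ with $\|G\|=1$. For $(n,q)=1$, we have
\begin{equation}\label{eq:sub}
T_nF=\lambda(n)F,\qquad\text{and hence}\qquad|\lambda(n)|G\le T_nG .
\end{equation}

In case (a), $G^2$ is the density of $\nu_v$. Moreover $\|\nabla G\|\ll\sqrt k$, since the lowering operator kills $\Phi_v$ and the raising operator multiplies its norm by $O(\sqrt k)$. In case (b), $G^2$ is the convolution of that density with $\beta^2$. For $0<r<1$, we may choose $\beta$ supported within distance $r$ of $\PSO(2)$, with first derivatives of $L^2$-norm $O(1/r)$. Differentiating the convolution and applying Cauchy--Schwarz then gives $\|\nabla G\|\ll1/r$, independently of $k$.

Put $\omega^*=2+\omega(q)$. The main estimate of this section is the following.

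\begin{proposition}\label{prop:nonconc}
There are absolute constants $A_1,\delta_3>0$ with the following property. Let $G$ be an amplitude with $\|\nabla G\|\le U$, where $U\ge3$. Let $\psi:Y\to[0,1]$ be measurable with $\mu(\psi)\le\eta$. Then for $0<\delta\le\delta_3$,
\[
\int_Y\psi\,G^2\,d\mu\ll\bigl((\omega^*)^{A_1}\eta\bigr)^\delta\,U^{A_1\delta^2}\sqrt{\log U}.
\]
\end{proposition}

We need two lemmas, whose proofs are given in Section \ref{sec:technical}. On $Y$, the letter $y$ denotes the height in the standard fundamental domain.

\begin{lemma}\label{lem:cusp}
For every amplitude $G$ and $H\ge1$, we have $\int_{y>H}G^2\,d\mu\ll\omega^*H^{-1/4}$.
\end{lemma}

\begin{lemma}\label{lem:maass}
Let $X,H\ge3$. Let $u$ be an $L^2$-normalized Hecke--Maass cusp form on $Y$ with spectral parameter $t$, or the Eisenstein series $E(\cdot,\frac12+it)$, where $0\le t\le X$. If $S\subset\{y\le H\}$ and $\mu(S)\le\eta\le2^{-8}$, then
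\[
\int_S|u|^2\,d\mu\ll H^{C}\exp\bigl(C\sqrt{\log X}\bigr)\,\eta^{1/16}
\]
for an absolute constant $C$.
\end{lemma}

We also use the log-free zero density theorem of Thorner and Zaman \cite[Theorem 1.2]{TZ}. Let $Q,T\ge1$ and $0<\sigma\le1/2$. The $L$-functions of the unitary cuspidal representations of $\GL_n(\mathbb A)$ with central character of finite order and analytic conductor at most $Q$ have, in total,
\begin{equation}\label{eq:density}
\ll_n(QT)^{C_n\sigma}
\end{equation}
zeros with $\Re s>1-\sigma$ and $|\Im s|\le T$. Here $C_n$ depends only on $n$.

\subsection{Hecke averages of sparse functions}
Let $c>0$ be a sufficiently small absolute constant. Given $U\ge3$ and $M\ge2$, put
\begin{equation}\label{eq:params}
X=UM,\qquad H=M^c,\qquad N=M^{c^2},\qquad\sigma=\frac{c^3\log M}{\log X},\qquad\eps=N^{-\sigma}\log X .
\end{equation}
Thus $X^\sigma=N^c$. In this subsection we assume that
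\begin{equation}\label{eq:assume}
N\ge(\omega^*)^2,\qquad\eps\le\eps_0,
\end{equation}
where $\eps_0>0$ is sufficiently small in terms of $c$. The second condition forces $\log M/\sqrt{\log X}$ to be large. So $N$ is large, and the factor $\exp(C\sqrt{\log X})$ in Lemma \ref{lem:maass} is at most $N$.

Fix a nonzero smooth function $J\ge0$ supported in $[1,2]$. Let $\E$ denote the average over the primes $\ell\nmid q$ with weights proportional to $J(\ell/N)\log\ell$. By \eqref{eq:assume}, these weights have sum $\asymp N$. Put
\[
\cA=\E\,T_\ell,\qquad\cB=\E\,T_{\ell^2}.
\]
Call a locally Lipschitz function $h$ on $Y$ \emph{sparse} if
\[
\|h\|\le10,\qquad\|\nabla h\|\le N^5U,\qquad\mu(\{h\ne0\})\le M^{-1},\qquad\|h1_{y>H}\|\le H^{-1/10}.
\]

For an odd prime $p$, the cuspidal representations of $\PGL_2(\F_p)$ have dimension $p-1$. They are indexed by the pairs $\{\theta,\theta^{-1}\}$ of characters of the cyclic group $\F_{p^2}^\times/\F_p^\times$ with $\theta^2\ne1$. Let $\theta_0$ be the quadratic character of that group. Let $\cC_p\subset L^2(\cX)$ consist of the functions that are invariant under $\PSO(2)\prod_{\ell\ne p}K_\ell$ and transform under $K_p$ by a sum of cuspidal representations of $\PGL_2(\F_p)$. An automorphic representation that meets $\cC_p$ is supercuspidal of conductor $p^2$ at $p$. In particular, $\cC_p$ lies in the cuspidal spectrum.

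\begin{proposition}\label{prop:expand}
Assume \eqref{eq:assume}.
\begin{enumerate}
\item[(i)] Every sparse $h$ satisfies
\[
\|\cA h\|\ll\eps,\qquad\|(\cB^2-\cB)h\|\ll\eps,\qquad\|\cB h\|\le\|h\|+O(\eps).
\]
Consequently $\E\|T_\ell h\|^2\le2\|h\|^2+O(\eps)$.
\item[(ii)] For all but at most $N^{1/2}$ primes $p\in[N,2N]$, every $h\in\cC_p$ with $\nabla h\in L^2$ satisfies
\[
\E\,1_{\ell\ne p}\|T_\ell h\|^2\le(1+O(\eps))\|h\|^2+O\bigl(NX^{-2}\|\nabla h\|^2\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Pi$ be a cuspidal representation with Laplace eigenvalue at most $X^2$ that meets $L^2(Y)$ or one of the spaces $\cC_p$, $p\in[N,2N]$.

We first check that $\Pi$ is not dihedral. A quadratic character fixing $\Pi$ is unramified wherever $\Pi$ is. So the only candidate is the Legendre character modulo $p$, when $\Pi$ meets $\cC_p$. Since $\Pi_\infty$ has weight zero, it is not fixed by the sign character, which forces $p\equiv1\pmod4$. At $p$ we would need $\theta\theta_0=\theta^{-1}$. Then $\theta$ has order $4$ and $4\mid p+1$, a contradiction.

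Thus $\ad\Pi$ is cuspidal on $\GL_3$ \cite{GJ}. Its coefficient at an unramified prime $\ell$ is $\lambda_\Pi(\ell^2)$, and its analytic conductor is $X^{O(1)}$. Call $\Pi$ \emph{exceptional} if $L(s,\Pi)L(s,\ad\Pi)$ has a zero with $\Re s>1-\sigma$ and $|\Im s|\le N$. At level one, $\ad\Pi$ determines $\Pi$ \cite{Ra}. If $\Pi$ meets $\cC_p$, then $\ad\Pi$ is ramified exactly at $p$. By \eqref{eq:density}, the number of exceptional $\Pi$ of level one is therefore $O(X^{O(\sigma)})\le N^{1/2}$. The same bound holds for the number of $p$ such that $\cC_p$ meets an exceptional $\Pi$.

Suppose that $\Pi$ is not exceptional. By the explicit formula \cite[\S5.5]{IK}, the coefficients of $-L'/L$ for either $L$-function, summed against $J(n/N)$, give $O(N^{1-\sigma}\log X)$. Proper prime powers, the primes dividing $q$, and the prime $p$ contribute $O(N^{3/4})$ by the Kim--Sarnak bound. Hence
\begin{equation}\label{eq:primes}
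\E\,\lambda_\Pi(\ell)\ll\eps,\qquad\E\,\lambda_\Pi(\ell^2)\ll\eps,
\end{equation}
with $\ell=p$ omitted when $\Pi$ meets $\cC_p$.

The part of $h$ with Laplace spectrum above $X^2$ has norm at most $\|\nabla h\|/X$, and $T_{\ell^2}$ has operator norm $O(N)$. Since $\|T_\ell h\|^2=\|h\|^2+\langle T_{\ell^2}h,h\rangle$, part (ii) follows from \eqref{eq:primes}.

For (i), we must also treat the Eisenstein series. Call $t\in[0,X]$ exceptional if $t$ or $2t$ is within $N$ of $0$, or of the ordinate of a zero of $\zeta$ with real part greater than $1-\sigma$. By Ingham's density theorem there are $O(X^{3\sigma}\log^5X)$ such zeros of height at most $3X$. So the exceptional $t$ have measure $O(N^2)$. For all other $t\in[0,X]$, the explicit formula gives $\E\,\ell^{it}\ll\eps$ and $\E\,\ell^{2it}\ll\eps$. On $E(\cdot,\frac12+it)$, the operator $\cA$ then acts by $O(\eps)$, and $\cB$ acts by
\[
\E(\ell^{2it}+1+\ell^{-2it})=1+O(\eps).
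\]
Together with \eqref{eq:primes}, this proves (i) for the projection of $h$ to the nonconstant, nonexceptional spectrum below $X^2$.

The remaining projections are negligible. The constant part has norm $O(M^{-1/2})$, and the part above $X^2$ has norm at most $N^5/M$. If $u$ is an exceptional cusp form or Eisenstein series, then Cauchy--Schwarz and Lemma \ref{lem:maass} give
\[
|\langle h1_{y\le H},u\rangle|^2\ll H^CNM^{-1/16}\le M^{-1/20}.
\]
So the exceptional part of $h$ has norm $O(NM^{-1/40}+H^{-1/10})$. All these norms are $O(N^{-5})$, while $\cA$, $\cB$ and $\cB^2$ have operator norm $O(N^2)$.
\end{proof}

\subsection{Opposite pairs}
Let $v=(v_i)$ be a finite family of at least two vectors in a Hilbert space. Put $|v|^2=\sum|v_i|^2$ and
\begin{align*}
r(v)&=\min_{i\ne j}\Bigl(|v_i+v_j|+\sum_{m\ne i,j}|v_m|\Bigr),\\
\mathfrak d(v)&=2\Bigl|\sum v_i\Bigr|^2+\Bigl(\sum|v_i|\Bigr)^2-2|v|^2 .
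\end{align*}

\begin{lemma}\label{lem:pair}
We have $\mathfrak d(v)\ge0$ and $r(v)^2\ll\mathfrak d(v)$.
\end{lemma}

\begin{proof}
First,
\[
\mathfrak d(v)-\Bigl|\sum v_i\Bigr|^2=\sum_{i\ne j}\bigl(|v_i||v_j|+\Re\langle v_i,v_j\rangle\bigr)\ge0 .
\]
Normalize $|v|=1$, order the norms $a_i=|v_i|$ decreasingly, and put $s=\sum a_i$ and $b=\mathfrak d(v)^{1/2}$. Then $|\sum v_i|\le b$ and $r(v)\le s\le\sqrt2+b$. We may therefore assume that $b$ is small.

We have $1\le a_1s$, and the triangle inequality gives $2a_1\le s+b$. Hence $a_1=2^{-1/2}+O(b)$ and $s=\sqrt2+O(b)$. Next, $1-a_1^2\le a_2(s-a_1)$ gives $a_2\ge2^{-1/2}-O(b)$. Thus $s-a_1-a_2\ll b$, and $|v_1+v_2|\le b+(s-a_1-a_2)\ll b$.
\end{proof}

Now let $p\ge5$ be prime, and index $v$ by $\mathbb P^1(\F_p)$. The group $\PGL_2(\F_p)$ acts on the functions on $\mathbb P^1(\F_p)^2$. Let $\mathsf e$ be the orthogonal projection onto the sum of the cuspidal constituents. With $\mathbf a=(|v_i|)_i$, define
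\[
\Omega(v)=\mathsf e(\mathbf a\otimes\mathbf a)/|\mathbf a|,\qquad\Omega(0)=0 .
\]
The map $\Omega$ is equivariant and $3$-Lipschitz. It satisfies $\Omega(-v)=\Omega(v)$ and $|\Omega(v)|\le|v|$.

\begin{lemma}\label{lem:omega}
We have $|v|\ll|\Omega(v)|+r(v)$, uniformly in $p$.
\end{lemma}

\begin{proof}
The family $v$ is within distance $r(v)$ of a family with $r=0$. By the Lipschitz bound and homogeneity, it suffices to show that $|\mathsf e(\mathbf a\otimes\mathbf a)|\gg1$ for $\mathbf a=(\delta_i+\delta_j)/\sqrt2$ with $i\ne j$.

Functions supported on the diagonal have no cuspidal part, so we may replace $\mathbf a\otimes\mathbf a$ by $z=(\delta_{ij}+\delta_{ji})/2$. Let $\vartheta$ be the sum of the cuspidal characters. Then
\[
|\mathsf ez|^2=\frac{p-1}{p(p^2-1)}\sum_g\vartheta(g)\langle gz,z\rangle=\frac1{2p(p+1)}\sum_{g\{i,j\}=\{i,j\}}\vartheta(g).
\]
Every $g$ in the last sum is semisimple. The character table gives $\vartheta(1)=(p-1)^2/2$ and $\vartheta(g)=0$ for split $g\ne1$. For nonsplit $g$, it gives
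\[
\vartheta(g)=-\sum_{\theta^2\ne1}\theta(g)=1+\theta_0(g)\ge0 .
\]
Hence $|\mathsf ez|^2\ge(p-1)^2/(4p(p+1))\ge1/9$.
\end{proof}

Write $K_\ell\, a(\ell)K_\ell=\bigsqcup_i\alpha_{\ell,i}K_\ell$ with $i\in\mathbb P^1(\F_\ell)$. For a right $K_\ell$-invariant function $V$ with values in a Hilbert space, put
\begin{equation}\label{eq:D}
\cD_\ell(V)=\frac1\ell\int_{\cX}\mathfrak d\bigl((V(x\alpha_{\ell,i}))_i\bigr)\,dx
=2\|T_\ell V\|^2+\bigl\|T_\ell|V|\bigr\|^2-2\Bigl(1+\frac1\ell\Bigr)\|V\|^2 .
\end{equation}

\subsection{Proof of Proposition \ref{prop:nonconc}, modulo technicalities}
We keep the notation \eqref{eq:params}. We claim that, whenever $N\ge(\omega^*)^2$,
\begin{equation}\label{eq:tail}
\int_{G>M^2}G^2\,d\mu\ll\sqrt\eps=\sqrt{\log X}\,\exp\Bigl(-\frac{c^5\log^2M}{2\log X}\Bigr).
\end{equation}
This is trivial if $\eps>\eps_0$, so we assume \eqref{eq:assume}. Put $G_M=\max(G-M,0)$. Its support has measure at most $M^{-2}$, and by Lemma \ref{lem:cusp} it is sparse.

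\subsubsection*{Step 1: the eigenvalues are not small}
Suppose that $\E|\lambda(\ell)|\ge\sqrt\eps$. By \eqref{eq:sub} and Proposition \ref{prop:expand}(i),
\[
\sqrt\eps\,\|G_M\|^2\le\sqrt\eps\,\langle G_M,G\rangle\le\langle G_M,\cA G\rangle\le\|\cA G_M\|\ll\eps .
\]
Since $G\le2G_M$ where $G>M^2$, this gives \eqref{eq:tail}.

From now on, suppose that $\E|\lambda(\ell)|<\sqrt\eps$. Deligne's bound gives $\E\lambda(\ell)^2\le2\sqrt\eps$. As $\cB F=(\E\lambda(\ell)^2-1)F$, we obtain $G\le2\cB G$.

\subsubsection*{Step 2: an almost invariant cutoff}
Put
\[
P_0=\cB G,\qquad P_1=\cB G_M,\qquad\xi=P_1/P_0,\qquad F^\sharp=\xi F,
\]
with $\xi=0$ where $P_0=0$. Then $0\le\xi\le1$. We have $P_0-P_1\ll NM$ and $P_0\ge G/2$, so $\xi\ge1/2$ where $G>M^2$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\|F^\sharp\|^2\ll\sqrt\eps .
\end{equation}

We check that the functions
\begin{equation}\label{eq:three}
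\xi P_1,\qquad|F^\sharp|=\xi G,\qquad\bigl(\bar T_p|F^\sharp|^2\bigr)^{1/2}\quad(p\le2N\text{ prime})
\end{equation}
are sparse. The first two are at most $2P_1$, and $\|P_1\|\le2$ by Proposition \ref{prop:expand}(i). They are $O(1)$-Lipschitz functions of $(P_0,P_1,G)$ on the cone $0\le P_1\le P_0$, $0\le G\le2P_0$. So their gradients have norm $O(NU)$. Passing from the second function to the third increases neither the norm nor the norm of the gradient. All three supports have measure $O(N^4M^{-2})$. Finally, the correspondence $T_n$ changes heights by a factor of at most $n$. By Lemma \ref{lem:cusp}, the norms on $\{y>H\}$ are $O(N^{O(1)}H^{-1/8})$, which is at most $H^{-1/10}$.

The operator $\cB$ is given by a symmetric positive measure $\mathsf b$ on pairs of points $(x,x')$. For $V=P_0$ or $V=F$, symmetry gives
\begin{equation}\label{eq:energy}
\Re\langle\cB V,\xi^2V\rangle-\langle\cB(\xi V),\xi V\rangle
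=\frac12\int\bigl(\xi(x)-\xi(x')\bigr)^2\Re\langle V(x),V(x')\rangle\,d\mathsf b .
\end{equation}
Take $V=P_0$ first. Since $\langle P_0,\xi P_1\rangle=\|P_1\|^2$, the left side equals
\[
\langle G,(\cB^2-\cB)(\xi P_1)\rangle-\langle(\cB^2-\cB)G_M,P_1\rangle .
\]
This is $O(\eps)$ by Proposition \ref{prop:expand}(i). Because $|F|\le2P_0$, the right side of \eqref{eq:energy} is $O(\eps)$ for $V=F$ as well. Thus $\langle\cB F^\sharp,F^\sharp\rangle=(\E\lambda(\ell)^2-1)\|F^\sharp\|^2+O(\eps)$, and so
\begin{equation}\label{eq:null}
\E\|T_\ell F^\sharp\|^2\ll\sqrt\eps .
\end{equation}

\subsubsection*{Step 3: passage to level $p^2$}
Insert \eqref{eq:null}, and Proposition \ref{prop:expand}(i) for $|F^\sharp|$, into \eqref{eq:D}. This gives $\E\,\cD_\ell(F^\sharp)\ll\sqrt\eps$. Each term is nonnegative, and the primes excluded in Proposition \ref{prop:expand}(ii) have total weight $O(N^{-1/2}\log N)$ in the average. We may therefore fix a prime $p\in[N,2N]$, not dividing $q$ and not excluded, with
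\begin{equation}\label{eq:Dp}
\cD_p(F^\sharp)\ll\sqrt\eps .
\end{equation}
Define
\[
V(x)=(p+1)^{-1/2}\bigl(F^\sharp(x\alpha_{p,i})\bigr)_{i\in\mathbb P^1(\F_p)},\qquad Z(x)=\Omega(V(x)).
\]
By Lemmas \ref{lem:pair} and \ref{lem:omega} and \eqref{eq:Dp},
\begin{equation}\label{eq:FZ}
\|F^\sharp\|=\|V\|\ll\|Z\|+\eps^{1/4}.
\end{equation}

The function $Z$ depends only on the values of $|F^\sharp|$, and right translation by $K_p$ permutes the entries of $V$ through $\PGL_2(\F_p)$. So every coordinate of $Z$ lies in $\cC_p$. Moreover $\|\nabla Z\|\ll\|\nabla|F^\sharp|\|\ll NU$. Summing Proposition \ref{prop:expand}(ii) over the coordinates gives
\begin{equation}\label{eq:Zupper}
\E\,1_{\ell\ne p}\|T_\ell Z\|^2\le(1+O(\eps))\|Z\|^2+O(\eps).
\end{equation}

We now bound the same average from below. For $\ell\ne p$ we have $\|T_\ell V\|=\|T_\ell F^\sharp\|$, and $|V|$ is the third function in \eqref{eq:three}. The prime $p$ has weight $O(\eps)$. Hence \eqref{eq:D}, \eqref{eq:null} and Proposition \ref{prop:expand}(i) give
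\begin{equation}\label{eq:DV}
\E\,1_{\ell\ne p}\cD_\ell(V)\ll\sqrt\eps .
\end{equation}
Fix $x$ and $\ell\ne p$, and consider the family $v_i=V(x\alpha_{\ell,i})$. Let $r$ be its value of $r(\cdot)$, attained at the pair $v_1,v_2$, say. Since $\Omega$ is even and Lipschitz,
\[
\Omega(v_2)=\Omega(v_1)+O(r),\qquad\sum_{i\ne1,2}|\Omega(v_i)|\le r .
\]
Therefore
\[
\Bigl|\sum_i\Omega(v_i)\Bigr|=\sqrt2\Bigl(\sum_i|\Omega(v_i)|^2\Bigr)^{1/2}+O(r).
\]
Taking $L^2$-norms in $x$ and using Lemma \ref{lem:pair}, we get
\[
\sqrt2\,\|Z\|\le\|T_\ell Z\|+O\bigl(\cD_\ell(V)^{1/2}\bigr).
\]
Take the root mean square over $\ell\ne p$. By \eqref{eq:Zupper} and \eqref{eq:DV},
\[
\bigl(\sqrt2-O(\eps)\bigr)\|Z\|\le\|Z\|+O(\eps^{1/4}).
\]
So $\|Z\|\ll\eps^{1/4}$. By \eqref{eq:FZ}, this proves \eqref{eq:goal} and hence \eqref{eq:tail}.

\subsubsection*{Step 4: conclusion}
The proposition is trivial if $\eta>(\omega^*)^{-16/c^2}$, provided that $A_1\ge16/c^2$. Otherwise, take $M=\eta^{-1/8}$. Then $N\ge(\omega^*)^2$, and \eqref{eq:tail} gives
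\[
\int_Y\psi G^2\,d\mu\ll M^4\eta+\sqrt\eps=\eta^{1/2}+\sqrt\eps .
\]
If $M\ge U$, then $\log X\le2\log M$ and $\sqrt\eps\ll M^{-c^5/8}$. This suffices with $\delta_3=c^5/64$. If $M<U$, then $\log X\le2\log U$, and we use
\[
\frac{c^5\log^2M}{4\log U}\ge8\delta\log M-\frac{64\delta^2}{c^5}\log U .
\]
This gives $\sqrt\eps\ll\eta^\delta U^{A_1\delta^2}\sqrt{\log U}$ with $A_1=64/c^5$. \qed

\subsection{Proofs of the results of Section 1}

\begin{proof}[Proof of Theorem \ref{thm:refined}]
Subtracting the mean and rescaling, we may assume that $\mu(\phi)=0$ and $|\phi|\le1$. Expand $D_f(\phi)=\nu_f(\phi)$ by Proposition \ref{prop:local}. The terms with $d>R^{1/2}$ contribute $O(R^{-1/3})$ trivially. For the other terms, \eqref{eq:gap} lets us apply Proposition \ref{prop:nonconc} to an amplitude of kind (a), with
\[
\psi=|\bar T_{R/d}\phi|,\qquad\eta\ll R^{-1/6}\ll(q/q_0)^{-1/18},\qquad U\asymp\sqrt k .
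\]
Since $\sum|c_{d,i}|\ll(\log\log20q)^{O(1)}$, we obtain
\[
D_f(\phi)\ll(\log\log20q)^{O(1)}(\omega^*)^{A_1\delta}(q/q_0)^{-\delta/18}k^{A_1\delta^2}\sqrt{\log k}
\]
for $0<\delta\le\delta_3$. If also $A_1\delta\le1/4$, then the product of the first two factors is $O(\sqrt{\log2q})$. Replacing $\delta$ by $18\delta$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For squarefull $q$, we have $Q:=q/q_0\ge q^{1/2}$. Take $\delta=\min(\delta_0,\log Q/(2A\log k))$ in Theorem \ref{thm:refined}. Then $\|D_f\|\ll Q^{-\delta/2}\log(qk)$. This tends to zero, because $\delta\log Q\gg(\log q)^{\min(1,2-\gamma)}$ and $\log(qk)\ll\log^2q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
We may assume that $|\phi|\le1/2$ and $\alpha<1$. Put $\psi_j=|\phi_{e^{-j-1}}-\phi_{e^{-j}}|$. This function is $O(e^j)$-Lipschitz, and $\mu(\psi_j)\ll\exp(-j^\alpha)$. Let $G$ be the amplitude of kind (b) attached to the newvector, with $\beta$ of radius $e^{-2j}$. Then
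\[
\nu_f(\psi_j)=\int_Y\psi_jG^2\,d\mu+O(e^{-j}).
\]
Apply Proposition \ref{prop:nonconc} with $U\asymp e^{2j}$ and with $\delta$ a small constant multiple of $j^{\alpha-1}$. Since $\omega(q)$ is bounded, we get
\[
\nu_f(\psi_j)\ll e^{-j}+\sqrt j\exp(-c'j^{2\alpha-1})
\]
for some $c'>0$, uniformly in $f$. The right side is summable in $j$.

By the Lebesgue differentiation theorem and dominated convergence, $\nu_f(\phi_{e^{-j}})\to\nu_f(\phi)$ for each $f$. The bound just proved makes this convergence uniform in $f$. Each $\phi_{e^{-j}}$ is bounded and continuous with mean $\mu(\phi)$, so the theorem follows from \cite[Theorem 1.1]{NPS}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Suppose that $\|D_f\|\to0$ along a sequence of level $q$. No $\rho_f$ is identically $1$, since it decays in the cusp. Hence $k\to\infty$. By Fubini's theorem, we can centre a disc model $\{|w|<1\}$ of $\mathbb H$ so that the mean of $|\rho_f-1|$ over $|w|<k^{-1/2}$ tends to $0$. In the coordinate $\zeta=\sqrt k\,w$,
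\[
\rho_f=(1-|\zeta|^2/k)^k\sum_{i=1}^n|g_i(\zeta)|^2,\qquad n=[\SL_2(\Z):\Gamma_0(q)],
\]
with $g_i$ holomorphic. The $g_i$ are bounded in $L^2$ of the unit disc. A subsequence therefore converges locally uniformly to functions with $\sum|g_i(\zeta)|^2=e^{|\zeta|^2}$. Comparing Taylor coefficients shows that the infinite diagonal matrix with entries $1/m!$ has rank at most $n$, which is false.
\end{proof}

\subsection{Technical arguments}\label{sec:technical}

\begin{proof}[Proof of Lemma \ref{lem:cusp}]
We adapt Soundararajan's argument against escape of mass \cite{So}. Apply Parseval's identity to the Whittaker expansion of $\Phi_v$ and integrate against $\kappa$. For $(n,q)=1$, the matrix $a(n)$ at the primes dividing $q$ is absorbed by $\kappa$. We obtain
\[
\int_0^1G(x+iy)^2\,dx=\sum_{(n,q)=1}\frac{\lambda(n)^2}n\,w_0(ny)
\]
for some function $w_0\ge0$. Hence, for $H\ge1$,
\[
\cM(H):=\int_{y>H}G^2\,d\mu=\sum_{(n,q)=1}\lambda(n)^2w(nH)
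\]
with $w\ge0$ nonincreasing. Since $\cM$ decays rapidly, we may choose $H\ge1$ to maximize $H^{1/4}\cM(H)$. If $H\ll(\omega^*)^4$, the lemma follows from $\cM\le1$. So assume that $H$ is at least a large multiple of $(\omega^*)^4$.

There are then $\gg\sqrt H/\log H$ primes $\ell\nmid q$ in $[\sqrt H/2,\sqrt H]$. Take the squares of those with $|\lambda(\ell)|<1/2$, and multiply the others together in disjoint pairs. This gives a set $\mathcal S$ of $D\gg\sqrt H/\log H$ pairwise coprime integers $d\in[H/4,H]$ with $\lambda(d)^2\ge1/16$.

Choose $n$ coprime to $q$ at random, with probability $\lambda(n)^2w(nH)/\cM(H)$. Write $d\,\|\,n$ if $d\mid n$ and $(d,n/d)=1$. By Deligne's bound and the choice of $H$,
\[
\mathbb P(d\,\|\,n)\le\lambda(d)^2\cM(dH)/\cM(H)\le\tau(d)^2d^{-1/4},
\]
where $\tau$ is the divisor function. In particular $\mathbb P(\ell\mid n)\ll\ell^{-1/4}$. By Markov's inequality, the following both hold with probability at least $1/2$: the integer $n$ is coprime to at least $D/2$ elements of $\mathcal S$, and $d\,\|\,n$ for only $O(DH^{-1/4})$ elements $d\in\mathcal S$.

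Consider the products $nd$ with $n$ of this kind and $d\in\mathcal S$ coprime to $n$. Each product arises from $1+O(DH^{-1/4})=O(DH^{-1/4})$ pairs, and $\lambda(nd)^2w(nd)\ge\lambda(n)^2w(nH)/16$. Therefore
\[
1\ge\cM(1)\gg\frac{D\,\cM(H)}{DH^{-1/4}}=H^{1/4}\cM(H).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:maass}]
The idea of bounding a fourth moment through the oscillation of the Bessel function is due to Ki \cite{Ki}. Zhu \cite{Zh} has refined it to an asymptotic formula for cusp forms. We give a short proof of what we need. Let $\cL$ denote a quantity of size $H^{O(1)}\exp(O(\sqrt{\log X}))$, which may change from line to line.

Only Eisenstein series have $t<1$, and they are then $O(\sqrt H)$ on $S$. So let $t\ge1$. Up to a constant term of size $O(\sqrt H)$, which we may ignore,
\[
u(x+iy)=\sqrt y\sum_{n\ne0}b(n)\tilde K(2\pi|n|y)e^{2\pi inx},\qquad\tilde K(w)=e^{\pi t/2}K_{it}(w).
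\]
Here $|b(n)|\ll|\lambda_u(|n|)|\log X$, by the bounds $L(1,\ad u)\gg1/\log X$ of \cite{HL} and $|\zeta(1+2it)|\gg1/\log X$.

We claim that
\begin{equation}\label{eq:b}
|b(n)|\le\cL|n|,\qquad\sum_{0<|n|\le t}|b(n)|^4\le\cL t .
\end{equation}
The first bound is clear. For the second, we argue as in \cite[\S2.1]{Zh}. For cuspidal $u$, the symmetric fourth power is automorphic \cite{Kim}. For $\Pi$ cuspidal on $\GL_m$ with analytic conductor $C(\Pi)$ and $0<s\le1$, we have $-\frac{L'}L(1+s,\Pi\times\tilde\Pi)\ll_m1/s+\log C(\Pi)$ by \cite[Lemmas 2.1 and 2.3]{ST}. Apply this with $s=1/\log X$ to the constituents of the symmetric fourth power. Since $\lambda_u(\ell)^8\ll1+\lambda_u(\ell^4)^2$, we get
\[
\sum_{\ell\le X}\frac{\lambda_u(\ell)^8\log\ell}\ell\ll\log X .
\]
This is trivially true for Eisenstein series. By Cauchy--Schwarz, $\sum_{\ell\le X}\lambda_u(\ell)^4/\ell\ll\sqrt{\log X}$. The Kim--Sarnak bound gives $\sum_{j\ge2}\lambda_u(\ell^j)^4\ell^{-j}\ll\ell^{-9/8}$. Hence
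\[
\sum_{n\le t}\lambda_u(n)^4\le t\prod_{\ell\le X}\sum_{j\ge0}\lambda_u(\ell^j)^4\ell^{-j}\le\cL t,
\]
which proves \eqref{eq:b}.

We use the following consequences of Balogh's uniform expansion \cite{Ba}; see also \cite[\S3]{GRS}. For all $w>0$, we have $\tilde K(w)\ll\min(1,|t^2-w^2|^{-1/4})$. For $0<\Delta\le1$ and an absolute $c_0>0$,
\begin{align*}
\tilde K(w)&\ll\exp(-c_0\Delta^{3/2}w)&&(w\ge(1+\Delta)t),\\
\tilde K(w)&=\sqrt{2\pi}\,(t^2-w^2)^{-1/4}\bigl(\sin\Psi(w)+O(t^{-1}\Delta^{-3/2})\bigr)&&(w\le(1-\Delta)t),
\end{align*}
where $\Psi$ is real and $w\Psi'(w)=-\sqrt{t^2-w^2}$. These bounds and \eqref{eq:b} give $|u|\le\cL t$ on $S$, which proves the lemma if $t\le\eta^{-1/4}$. Put $\Delta=\eta^{1/8}$, and assume from now on that $t\ge\Delta^{-2}$.

Let $B(w)=(t^2-w^2)^{-1/4}$ for $w\le(1-\Delta)t$, and let $B(w)=0$ otherwise. Then
\[
\int_1^\infty\bigl|\tilde K(w)-\sqrt{2\pi}B(w)\sin\Psi(w)\bigr|^2\frac{dw}w\ll\frac{\Delta^{1/2}\log2t}t .
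\]
Replace $\tilde K$ by $\sqrt{2\pi}B\sin\Psi$ in the expansion of $u$. By Parseval's identity and \eqref{eq:b}, the error has squared $L^2(\mu)$-norm at most $\cL\Delta^{1/2}$ on the strip $0\le x\le1$, $1/2\le y\le H$. The terms with $|n|>t$ are covered by the exponential decay. What remains is a bounded linear combination of
\[
u^\pm(x+iy)=\sqrt y\sum_{0<|n|\le t}b(n)B(2\pi|n|y)e^{\pm i\Psi(2\pi|n|y)}e^{2\pi inx}.
\]

Expand $\int_{1/2}^H\int_0^1|u^\pm|^4\,dx\,dy/y^3$. The integral over $x$ leaves the quadruples
\[
(n_1,n_2,n_3,n_4)=(n,\ n+r+s,\ n+r,\ n+s).
\]
Each carries the factor $b(n_1)b(n_2)\overline{b(n_3)b(n_4)}$ and the integral
\[
I=\int_{1/2}^H\prod_{i=1}^4B(2\pi|n_i|y)\,e^{\pm i\Theta(y)}\frac{dy}y .
\]
Here $\Theta$ is the sum of the $\Psi(2\pi|n_i|y)$ with signs $+,+,-,-$. The integrand is supported on an interval. On that interval the product of the $B$'s is increasing and $O(t^{-2}\Delta^{-1})$, and
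\[
y\Theta'(y)=\int_0^r\!\!\int_0^s\frac{(2\pi y)^2t^2}{\bigl(t^2-(2\pi y)^2(n+r'+s')^2\bigr)^{3/2}}\,ds'\,dr' .
\]
This derivative is monotone in $y$ and has modulus at least $|rs|/t$. The first derivative test, in the variable $\log y$, gives
\[
I\ll Ht^{-2}\Delta^{-1}\min(1,t/|rs|).
\]
For fixed $r$ and $s$, H\"older's inequality and \eqref{eq:b} bound the sum over $n$ of the coefficients by $\cL t$. Also $\sum_{|r|,|s|\le2t}\min(1,t/|rs|)\ll t\log^22t$. So the fourth moment of $u^\pm$ on the strip is at most $\cL\Delta^{-1}$. By Cauchy--Schwarz,
\[
\int_S|u|^2\,d\mu\le\cL\bigl(\Delta^{1/2}+(\eta/\Delta)^{1/2}\bigr)\le\cL\eta^{1/16}.\qedhere
\]
\end{proof}

\end{document}
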